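\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,bm,booktabs}
\usepackage[authoryear,round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\Bin}{\mathrm{Bin}}
\allowdisplaybreaks

\title{Monopoly-Optimal Contests under Competition:\\ The Exact Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Several effort-maximizing designers compete for contestants, each choosing a contest from her own design space. Deng, Gafni, Lavi, Lin and Ling proved that monopoly-optimal contests form an equilibrium if each designer has one contest that is optimal for every number of participants, and if a participant's utility in that contest falls with this number. We remove the first assumption and replace the second by an exact condition. Call a design space regular if the utility that an optimizing monopolist leaves to a participant does not increase with the probability of entry. With regular spaces, contests that are monopoly-optimal for the turnout they attract form a strong equilibrium. For every irregular space, this fails against some rival who uses Tullock contests. We also extend the equilibrium result to arbitrary rules for entering several contests, and we disprove the conjecture that it survives when contestants are risk-loving.
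\end{abstract}

\section{Introduction}

A designer who faces a fixed pool of contestants should run the contest that extracts the most effort from them. A designer who has rivals must also persuade the contestants to come, and a demanding contest drives them away. It is natural to ask how much of the theory of monopolistic contest design remains valid once this second concern is present.

\citet{AM09} showed that competing designers who choose prize structures in Tullock contests still award a single prize. \citet{DGLLL21} extended this conclusion to general design spaces and unequal rewards. Their main theorem assumes that every designer has a contest with two properties. It has \emph{maximal rent dissipation} (MRD): for each number of participants, no available contest extracts more effort. And it has \emph{monotonically decreasing utility} (MDU): a participant is never better off with an additional opponent. Such contests form an equilibrium, and they are dominant if all available contests are MDU.\footnote{Statement numbers and comparisons refer to the arXiv version. The abstract of the journal version \citep{DGLLL25} reports the same main result, together with counterexamples in more general models. We have not consulted the full text of that version.}

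Both assumptions are restrictive. An MRD contest fails to exist as soon as one format works best with two participants and another works best with three. MDU can fail when the rules depend on the number of participants. This paper determines what is really needed.

Without an MRD contest, one must first say what a monopolist would do. If each of $n$ contestants enters with probability $p$, the \emph{turnout}, she picks the contest that extracts the most effort from a $\Bin(n,p)$ crowd. We call an outcome \emph{monopoly-optimal} if every designer behaves this way at the turnout she actually receives. Such outcomes always exist. Let $g(p)$ be the expected utility that the monopolist leaves to a participant, and call her design space \emph{regular} if $g$ is non-increasing.

Our main result, Theorem~\ref{thm:main}, says that regularity is the exact condition. If all spaces are regular, every monopoly-optimal outcome is a subgame-perfect equilibrium outcome, and even coalitions of designers cannot gain by deviating. If a space is irregular, there is a rival with Tullock contests against whom no monopoly-optimal outcome is an equilibrium. We also give exact versions of both hypotheses in the dominance theorem (Theorem~\ref{thm:dominance}). The statement with no hypothesis at all is thus false, and in fact a pure equilibrium need not exist (Example~\ref{ex:none}). It becomes true, for arbitrary design spaces, once designers may turn entrants away at random (Theorem~\ref{thm:ideal}).

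We then address two questions raised by \citet[Section~5]{DGLLL21}. The first concerns contestants who may enter several contests. We allow any family of feasible sets of contests, with any entry costs, and characterize all equilibria for MDU design spaces (Theorem~\ref{thm:participation}). The second is their conjecture that the results persist for risk-loving contestants. It is false, already for Tullock contests: risk neutrality is the only attitude to risk under which their theorem holds for all games. The conjecture is true in two important special cases (Theorem~\ref{thm:risk}).

\subsection{Additional related literature}

\subsubsection{Competition among contests}

Our model is that of \citet{DGLLL21}, and our basic inequality, Lemma~\ref{lem:compare}, restates the central estimate in the proof of their Lemma~B.1. They also show by example that an all-pay auction need not be a best response to a non-MDU contest. Theorem~\ref{thm:dominance} identifies exactly the contests for which this can happen. \citet{DLLQ25} study contestants with private abilities and prove that winner-takes-all is dominant among rank-order prize structures. \citet{KKH22} study solvers who may work on several innovation contests. Neither paper treats arbitrary design spaces.

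\subsubsection{Directed search and congestion}

A contest in this model resembles a seller whose price depends on the number of buyers who visit her. The observation that an auction pays an entrant exactly her marginal contribution is familiar from \citet{LS94} and \citet{JKK00}. \citet{CE03} show that demand-contingent prices produce many equilibria, among which sellers prefer auctions. Theorem~\ref{thm:ideal} has a similar flavor. For the contestants' entry decisions we use two standard tools for congestion games: the potential function of \citet{BMW56} and the variational inequality of \citet{S79}.

\section{Model and Preliminaries}\label{sec:model}

\subsection{A single contest}

There are $n\ge2$ contestants. A \emph{contest} $C$ with reward $R>0$ specifies, for each number $k$ of participants, an anonymous rule that divides all of $R$ among them as a function of their efforts. A participant's utility is her reward minus her effort, and the designer's utility is the total effort. Participants observe $k$ and play a fixed symmetric equilibrium, which gives each of them expected utility $\gamma_C(k)$. Then
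\begin{equation}\label{eq:gamma}
\gamma_C(1)=R,\qquad 0\le\gamma_C(k)\le R/k,
\end{equation}
and the designer earns $R-k\gamma_C(k)$ when $k\ge1$. The contest is MDU if $\gamma_C(1)\ge\dots\ge\gamma_C(n)$. It has \emph{full rent dissipation} if $\gamma_C(k)=0$ for $2\le k\le n$.

The Tullock contest with exponent $\tau$ divides the reward in proportion to the $\tau$-th powers of the efforts. The case $\tau=\infty$ is the all-pay auction (APA). We use the following known facts, which \citet[Section~2]{DGLLL21} collect from \citet{BKV96}, \citet{SS12} and \citet{E17}.

\begin{lemma}\label{lem:tullock}
In the Tullock contest with exponent $\tau$, for $k\ge2$,
\[
\gamma(k)=R\max\Big\{0,\ \frac1k-\frac{k-1}{k^2}\,\tau\Big\}.
\]
The equilibrium is pure when $\tau\le k/(k-1)$. Every Tullock contest is MDU, and those with $\tau\ge2$ have full rent dissipation.
\end{lemma}

Consequently every vector satisfying \eqref{eq:gamma} comes from a contest: with $k\ge2$ participants, use the exponent $\frac{k}{k-1}(1-k\gamma(k)/R)$.

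Suppose each contestant enters $C$ independently with probability $p$. An entrant is one of $k$ participants with probability $b_k(p)=\binom{n-1}{k-1}p^{k-1}(1-p)^{n-k}$. The expected utilities of an entrant and of the designer are
\begin{equation}\label{eq:utilities}
\beta(C,p)=\sum_{k=1}^n b_k(p)\gamma_C(k),\qquad
u(C,p)=R\big[1-(1-p)^n\big]-np\,\beta(C,p).
\end{equation}
We will use the following identity, valid for any numbers $y_1,\dots,y_n$:
\begin{equation}\label{eq:derivative}
p\,\frac{d}{dp}\sum_{k=1}^n b_k(p)y_k=-\sum_{k=2}^n(k-1)\,b_k(p)\,(y_{k-1}-y_k).
\end{equation}

The next lemma says that a designer never gains by attracting more contestants while treating each of them at least as well.

\begin{lemma}\label{lem:compare}
If $C$ and $C'$ have the same reward and $p<p'$, then
\[
u(C',p')-u(C,p)<-np'\big[\beta(C',p')-\beta(C,p)\big].
\]
\end{lemma}
\begin{proof}
By strict concavity of $1-(1-p)^n$, and then by \eqref{eq:gamma},
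\[
R\big[(1-p)^n-(1-p')^n\big]<nR(1-p)^{n-1}(p'-p)\le n\beta(C,p)(p'-p).
\]
Substitute this into \eqref{eq:utilities}.
\end{proof}

\subsection{The competition game}

There are $m\ge2$ designers. Designer $i$ has a nonempty \emph{design space} $\cS_i$ of contests with reward $R_i$. The designers simultaneously choose a profile $\bm C=(C_1,\dots,C_m)$. Each contestant then enters one contest, and all contestants use the same mixed strategy $\bm p=(p_1,\dots,p_m)$. This is a \emph{participation equilibrium} of $\bm C$ if
\begin{equation}\label{eq:participation}
p_i>0\quad\Longrightarrow\quad\beta(C_i,p_i)\ge\beta(C_j,p_j)\ \text{ for all }j.
\end{equation}
We then call $(\bm C,\bm p)$ an \emph{outcome}. In it, designer $i$ earns $u(C_i,p_i)$. Every profile has a participation equilibrium, and it may have several. A \emph{selection} assigns one of them to each profile.

\begin{definition}
Fix a selection that assigns $\bm p$ to $\bm C$. The outcome $(\bm C,\bm p)$ is an \emph{equilibrium} if no designer gains by changing her contest. It is a \emph{strong equilibrium} if no coalition of designers can change its members' contests so that no member loses and some member gains.
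\end{definition}

The first notion is the contestant-symmetric subgame-perfect equilibrium of \citet{DGLLL21}. The second is a demanding form of the notion of \citet{A59}, and it implies Pareto optimality for the designers.

\subsection{Optimal contests and regular design spaces}

A contest is \emph{optimal at $p$} in $\cS_i$ if it maximizes $u(\cdot,p)$ over $\cS_i$. By \eqref{eq:utilities}, this is the same as minimizing $\beta(\cdot,p)$. We assume throughout that the monopolist's problem has a solution at every $p\in[0,1]$. This holds if the set of vectors $(\gamma_C(k))_{k\le n}$, $C\in\cS_i$, is closed. It also holds if $\cS_i$ contains an MRD contest, that is, one that minimizes $\gamma_C(k)$ for all $k\le n$ at once. Define
\[
g_i(p)=\min_{C\in\cS_i}\beta(C,p),\qquad M_i(p)=\max_{C\in\cS_i}u(C,p).
\]
Every $\beta(C,\cdot)$ is Lipschitz with constant $(n-1)R_i$, and hence so is $g_i$.

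\begin{definition}
\leavevmode
\begin{itemize}
\item A contest $C$ is \emph{monotone} if $\beta(C,\cdot)$ is strictly decreasing on $[0,1]$.
\item A design space $\cS_i$ is \emph{regular} if $g_i$ is non-increasing on $[0,1]$.
\item An outcome $(\bm T,\bm p^*)$ is \emph{monopoly-optimal} if $T_i$ is optimal at $p_i^*$ for every $i$.
\end{itemize}
\end{definition}

Since $\beta(C,\cdot)$ is a nonconstant polynomial, $C$ is monotone if and only if $\{C\}$ is regular. By \eqref{eq:derivative}, MDU contests are monotone. The converse fails: $\gamma=(1,0,\frac13,0)$ gives the decreasing function $\beta=1-3p+4p^2-2p^3$. A space is regular if all its contests are monotone. It is also regular if it contains a monotone MRD contest $T$, because then $g_i=\beta(T,\cdot)$.

\begin{claim}\label{claim:exists}
Every game has a monopoly-optimal outcome.
\end{claim}
\begin{proof}
Let $\bm p^*$ maximize $\sum_i\int_0^{p_i}g_i$ over the simplex. If $p_i^*>0$, then moving mass from $i$ to $j$ is feasible, so $g_i(p_i^*)\ge g_j(p_j^*)$. Choose $T_i$ optimal at $p_i^*$. Then \eqref{eq:participation} holds.
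\end{proof}

\section{Main Results: When Optimal Contests Are in Equilibrium}\label{sec:main}

Our first theorem identifies the largest class of design spaces that includes the Tullock spaces and on which monopoly-optimal behavior always survives competition.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}
\item If every $\cS_i$ is regular, then every monopoly-optimal outcome $(\bm T,\bm p^*)$ is a strong equilibrium under some selection. If $T_1,\dots,T_m$ are monotone, this holds under every selection.
\item Let $\cS$ be any design space that is not regular. There is a game between a designer with space $\cS$ and a designer whose space consists of all Tullock contests with a suitable reward, in which no monopoly-optimal outcome is an equilibrium under any selection.
\end{enumerate}
\end{theorem}

When every $T_i$ is MRD and MDU, the first part gives the equilibrium statement in Theorem~3.1 of \citet{DGLLL21} and their Pareto optimality theorem, and it adds stability against all coalitions.

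The proofs for this section are in Appendix~\ref{app:main}. The idea is as follows. If a designer's turnout rises above $p_i^*$, some other turnout falls. By regularity, the contest that lost turnout now offers at least the old equilibrium utility, whichever contest it is. The expanding designer must match that offer, so she loses by Lemma~\ref{lem:compare}. A designer might instead hope to gain by shrinking. We rule this out by constructing, after any deviation, a participation equilibrium in which no non-deviator's turnout rises. For the second part, we place the market at a turnout where $g$ is increasing. There, taking contestants from the irregular designer makes her contest \emph{less} attractive, and her rival can expand profitably.

The following example has no MRD contest, so the earlier theorem does not apply to it.

\begin{example}\label{ex:noMRD}
Let $n=6$, let all rewards be $1$, and let every space be $\{L,Q\}$. Here $L$ is the Tullock contest with $\tau=1$, while $Q$ awards $3/5$ by an all-pay auction and splits $2/5$ equally. For $k\ge2$ we have $\gamma_L(k)=1/k^2$ and $\gamma_Q(k)=2/(5k)$. Both contests are MDU, but $Q$ extracts more effort when $k=2$ and $L$ does when $k\ge3$. With $t=p/(1-p)$, the difference $u(Q,p)-u(L,p)$ has the sign of
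\[
\tfrac32-\tfrac43t-\tfrac94t^2-\tfrac65t^3-\tfrac7{30}t^4 .
\]
At $p=1/m$ this is negative for $m=2$ and positive for $m\ge3$. So it is a strong equilibrium for two designers to choose $L$, and for three or more to choose $Q$. These equilibria are unique by Theorem~\ref{thm:participation} below. Competition changes the design here, but only through the turnout.
\end{example}

We turn to dominance. The second part of Theorem~3.1 of \citet{DGLLL21} asks that a designer's own contest be MRD and that her rivals' contests be MDU. The exact requirements are as follows.

\begin{theorem}\label{thm:dominance}
\leavevmode
\begin{enumerate}
\item A monotone contest $T\in\cS_1$ is a best response to every profile of monotone rival contests, with arbitrary rewards, if and only if $T$ is optimal at every $p$.
\item A contest $C$ is monotone if and only if, for every reward, the APA is a best response to $C$ among the Tullock contests with that reward.
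\end{enumerate}
\end{theorem}

Regularity follows from a simple economic condition, namely that a larger turnout never hurts a monopolist. Under this condition all designers agree on the best outcome.

\begin{theorem}\label{thm:ideal}
Suppose every $M_i$ is non-decreasing. Then every $\cS_i$ is regular, and a monopoly-optimal outcome gives each designer the highest utility that she obtains in any outcome of the game.
\end{theorem}

The hypothesis holds if total effort is non-decreasing in $k$ in every available contest, as it is for Tullock contests. It also holds for \emph{arbitrary} design spaces if a designer may choose $\theta\in[0,1]$, admit each entrant independently with probability $\theta$, and run her contest among those admitted. (If nobody is admitted, the reward goes to a random entrant.) Indeed, she then earns $u(C,\theta p)$ at turnout $p$, so her monopoly utility becomes $\max_{q\le p}M_i(q)$.

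Without regularity, even the existence of an equilibrium is lost. Example~\ref{ex:none} gives two designers with equal rewards, each with two contests of which one is MRD, who have no pure equilibrium under any selection.

\section{General Participation Rules and Uniqueness}\label{sec:participation}

A \emph{participation rule} is a nonempty family $\cA$ of subsets of $\{1,\dots,m\}$ together with a cost function $\kappa:\cA\to\mathbb R$. A contestant picks $A\in\cA$, pays $\kappa(A)$, and exerts a separate effort in each contest of $A$. This covers outside options, limits on the number of entries, scheduling conflicts, and complementarities between contests. The basic model is the case of singletons at zero cost.

All contestants draw $A$ independently from one distribution $\sigma$, and $p_i=\Pr_\sigma[i\in A]$. We call $\bm p$ a participation equilibrium if it comes from a $\sigma$ that is supported on maximizers of $\sum_{i\in A}\beta(C_i,p_i)-\kappa(A)$. The other definitions are unchanged.

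\begin{theorem}\label{thm:participation}
Fix any participation rule.
\begin{enumerate}
\item Suppose that for every $i$ and $p$, some monotone contest is optimal at $p$ in $\cS_i$. Then there is a monopoly-optimal outcome with monotone contests, and every such outcome is a strong equilibrium under every selection. All monopoly-optimal outcomes have the same turnouts and the same designer utilities.
\item If all contests in all spaces are monotone, then the equilibria are exactly the monopoly-optimal outcomes.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:participation}. The first part applies whenever each space has a contest that is MRD and MDU. The second part extends Theorem~3.4 of \citet{DGLLL21} to spaces without MRD contests, and it is new even in the basic model.

\section{Attitudes to Risk}\label{sec:risk}

We return to the basic participation rule and adopt the model of risk in \citet[Appendix~D.4]{DGLLL21}. Contestants have a continuously differentiable, strictly increasing utility function $a:[0,\infty)\to\mathbb R$ with $a(0)=0$. In \eqref{eq:participation}, the function $\beta$ is replaced by
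\[
\beta_a(C,p)=\sum_{k=1}^n b_k(p)\,a(\gamma_C(k)).
\]
The designers' utility $u$ is unchanged. Contestants are risk-loving if $a$ is convex.\footnote{This reduced form is exact when rewards are divided deterministically and the effort equilibria are pure. Our counterexamples can be given this form. Replacing $\tau$ by $\min\{\tau,k/(k-1)\}$ when there are $k$ participants leaves $\gamma$ unchanged and makes every effort equilibrium pure.}

In a \emph{symmetric Tullock game with cap $\bar\tau$}, all designers have the same reward $R$ and choose an exponent in $[0,\bar\tau]$. The exponent $\bar\tau$ is MRD and MDU, so the conjecture of \citet{DGLLL21} predicts that $(\bar\tau,\dots,\bar\tau)$ is an equilibrium for every convex $a$.

\begin{theorem}\label{thm:risk}
\leavevmode
\begin{enumerate}
\item Let $a$ be strictly convex, let $R>0$, and let $\bar\tau\in(1,2)$ not be of the form $(j+1)/j$ with $j$ an integer. For all large $m$, and all $n$ large enough in terms of $m$, the profile $(\bar\tau,\dots,\bar\tau)$ is not an equilibrium of the symmetric Tullock game.
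\item For every $a$ that is not linear, there is a symmetric Tullock game in which $(\bar\tau,\dots,\bar\tau)$ is not an equilibrium.
\item Let $a$ be convex. A contest $T\in\cS_i$ is a best response to every profile of MDU contests in each of the following cases:
\begin{enumerate}
\item $T$ has full rent dissipation, and $\cS_i$ is arbitrary;
\item $\cS_i$ consists of the Tullock contests with exponents in $[0,\bar\tau]$, where $\bar\tau\le n/(n-1)$, and $T$ has exponent $\bar\tau$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:risk}. A concrete counterexample to the conjecture is $a(x)=x^3$, $R=1$, $\bar\tau=8/5$, $m=2$ and $n=2000$.

The reason for the failure is that lowering the exponent adds to a rent $c>0$ that contestants already receive in small fields. Risk-lovers value the addition at the marginal rate $a'(c)$, whereas they value the existing rent, which crowding destroys, at the lower average rate $a(c)/c$. Turnout is therefore cheaper to buy than Lemma~\ref{lem:compare} suggests.

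\section{Summary and Discussion}

Competing designers can safely act as monopolists for their own turnout when their design spaces are regular, and no irregular space can be added to this class. A contest that is best for every number of participants is not needed. For monotone contests the conclusion holds under any participation rule, but it depends on risk neutrality. Our results have the following limits.

\begin{trivlist}
\item \textbf{Individual irregular games.} The necessity in Theorem~\ref{thm:main} concerns a design space facing a suitably chosen rival. A particular game with irregular spaces may still have a monopoly-optimal equilibrium.
\item \textbf{Selection.} When the optimal contests in a regular space are not monotone, we prove the equilibrium property for a suitable selection only.
\item \textbf{Exceptional exponents.} Consider the risk-loving conjecture for a fixed Tullock cap and all $m$ and $n$. Theorem~\ref{thm:risk} proves it for $\bar\tau\le1$ and $\bar\tau\ge2$, and refutes it for all other caps except $3/2,4/3,5/4,\dots$. We leave these values open.
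\item \textbf{Heterogeneous contestants.} We do not treat private abilities or asymmetric participation equilibria.
\end{trivlist}

\appendix

\section{Missing Proofs from Section~\ref{sec:main}}\label{app:main}

\subsection{Sufficiency: proof of Theorem~\ref{thm:main}, part 1}

Fix a monopoly-optimal outcome $(\bm T,\bm p^*)$ and let $v^*=\max_j g_j(p_j^*)$. By \eqref{eq:participation}, we have $\beta(T_j,p_j^*)=g_j(p_j^*)\le v^*$, with equality if $p_j^*>0$. Regularity then gives, for every $C_j\in\cS_j$,
\begin{equation}\label{eq:floor}
p_j<p_j^*\quad\Longrightarrow\quad\beta(C_j,p_j)\ge g_j(p_j)\ge g_j(p_j^*)=v^*.
\end{equation}

\begin{claim}\label{claim:expand}
If $(\bm C,\bm p)$ is any outcome and $p_i>p_i^*$, then $\beta(C_i,p_i)\ge\beta(T_i,p_i^*)$ and $u(C_i,p_i)<u(T_i,p_i^*)$.
\end{claim}
\begin{proof}
Some $j$ has $p_j<p_j^*$. Since $p_i>0$, \eqref{eq:participation} and \eqref{eq:floor} give
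$\beta(C_i,p_i)\ge\beta(C_j,p_j)\ge v^*\ge\beta(T_i,p_i^*)$. Now apply Lemma~\ref{lem:compare}.
\end{proof}

\begin{claim}\label{claim:select}
Every profile $\bm C$ has a participation equilibrium $\bm p$ such that $p_j\le p_j^*$ whenever $C_j=T_j$. If $T_1,\dots,T_m$ are monotone, every participation equilibrium of $\bm C$ has this property.
\end{claim}
\begin{proof}
The second statement follows from the first inequality of Claim~\ref{claim:expand}. For the first statement, let $K$ be the set of probability vectors with $p_j\le p_j^*$ whenever $C_j=T_j$. This set is compact and contains $\bm p^*$. Let $\bm p$ maximize
\[
\sum_j\int_0^{p_j}\beta(C_j,s)\,ds
\]
over $K$, and write $\beta_j=\beta(C_j,p_j)$. Call $j$ \emph{capped} if $C_j=T_j$ and $p_j=p_j^*$.

Fix $i$ with $p_i>0$. If $j$ is not capped, a small transfer of mass from $i$ to $j$ stays in $K$, so $\beta_i\ge\beta_j$. If $j$ is capped, then $\beta_j\le v^*$. To verify \eqref{eq:participation}, it therefore suffices to show $\beta_i\ge v^*$. If $\bm p=\bm p^*$, then $\beta_i\ge g_i(p_i^*)=v^*$. Otherwise some $j$ has $p_j<p_j^*$. This $j$ is not capped, so $\beta_i\ge\beta_j\ge v^*$ by \eqref{eq:floor}.
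\end{proof}

Take any selection that always has the property in Claim~\ref{claim:select}. It assigns $\bm p^*$ to $\bm T$. Suppose a coalition deviates, the resulting outcome is $(\bm C,\bm p)$, and no member loses. Members have $p_i\le p_i^*$ by Claim~\ref{claim:expand}, and non-members have $p_i\le p_i^*$ by the choice of selection. Both vectors sum to one, so $\bm p=\bm p^*$. Since $T_i$ is optimal at $p_i^*$, no member gains. \qed

\subsection{Necessity: proof of Theorem~\ref{thm:main}, part 2}

For every contest $C$, the function
\begin{equation}\label{eq:ratio}
\frac{\beta(C,x)}{x^{n-1}}=\sum_{k=1}^n\binom{n-1}{k-1}\gamma_C(k)\Big(\frac{1-x}{x}\Big)^{n-k}
\end{equation}
is strictly decreasing on $(0,1]$, because $\gamma_C(1)>0$ and the other coefficients are nonnegative.

Give the irregular space $\cS$ to designer 2, and write $g=g_2$. The function $g(x)/x^{n-1}$ is an attained minimum of functions of the form \eqref{eq:ratio}, so it is strictly decreasing too. Since $g$ is Lipschitz, it is the integral of its derivative. Since it is not non-increasing, there is $q\in(0,1)$ at which $g$ is differentiable and $g'(q)>0$. Give designer 1 all Tullock contests with reward
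\[
R_1=g(q)/q^{n-1}>0 .
\]
Write $x=p_2$. By Lemma~\ref{lem:tullock}, $g_1(1-x)=R_1x^{n-1}$. The difference $g(x)-R_1x^{n-1}$ is positive on $[0,q)$ and negative on $(q,1]$. Hence every monopoly-optimal outcome has $x=q$.

Fix such an outcome, with contests $T_1,T_2$, and put $y(x)=\beta(T_2,x)$. We have $y\ge g$ with equality at $q$, so $y'(q)=g'(q)>0$. By \eqref{eq:ratio}, the difference $y(x)-R_1x^{n-1}$ is also positive on $[0,q)$ and negative on $(q,1]$. In any outcome in which designer 2 uses $T_2$ and $0<x<1$, contestants are indifferent between the two contests, so designer 1 earns
\[
\pi(x)=R_1(1-x^n)-n(1-x)\,y(x).
\]
Using $y(q)=R_1q^{n-1}$, we find $\pi'(q)=-n(1-q)y'(q)<0$. Choose $\delta\in(0,q)$ such that $\pi(x)>\pi(q)$ on $(q-\delta,q)$.

Let designer 1 deviate to the exponent $2-4\varepsilon/R_1$, with $\varepsilon>0$ small. Her contest then has $\gamma=(R_1,\varepsilon,0,\dots,0)$, and it offers an entrant
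\[
R_1x^{n-1}+\varepsilon(n-1)(1-x)x^{n-2}.
\]
This exceeds $y(x)$ on $[q,1]$. For small $\varepsilon$ it is below $y(x)$ on the compact interval $[0,q-\delta]$. So every participation equilibrium after the deviation has $x\in(q-\delta,q)$, and the deviation is profitable under every selection. \qed

\subsection{Dominance: proof of Theorem~\ref{thm:dominance}}

\emph{Part 1.} Suppose $T$ is optimal at every $p$, and fix monotone rival contests. Restrict each rival's space to her chosen contest. All spaces are then regular, and any outcome in which designer 1 uses $T$ is monopoly-optimal. By Theorem~\ref{thm:main}, $T$ is a best response under every selection.

Conversely, suppose $\beta(C,p)<\beta(T,p)$ for some $C\in\cS_1$ and some $p$. By continuity we may take $p\in(0,1)$. Let there be one rival, who runs the APA with reward $R_2=\beta(T,p)/p^{n-1}$. When $p_1=x$, this rival offers $R_2x^{n-1}$. By \eqref{eq:ratio}, designer 1 has turnout $p$ if she uses $T$, and some turnout $x\in(0,p)$ if she uses $C$. Then $\beta(C,x)=R_2x^{n-1}<\beta(T,p)$, and Lemma~\ref{lem:compare} gives $u(T,p)<u(C,x)$.

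\emph{Part 2.} If $C$ is monotone, apply part 1 to the APA. If it is not, then $\{C\}$ is irregular. In the game constructed in the previous subsection for $\cS=\{C\}$, the APA has a unique participation equilibrium against $C$, namely $x=q$, and the deviation found there is profitable. \qed

\subsection{The designers' best outcome: proof of Theorem~\ref{thm:ideal}}

Let $p<p'$. Applying Lemma~\ref{lem:compare} to contests that are optimal at $p$ and at $p'$ gives
\[
0\le M_i(p')-M_i(p)<-np'\big[g_i(p')-g_i(p)\big].
\]
So $\cS_i$ is regular. Now let $(\bm T,\bm p^*)$ be monopoly-optimal and let $(\bm C,\bm p)$ be any outcome. If $p_i>p_i^*$, Claim~\ref{claim:expand} gives $u(C_i,p_i)<u(T_i,p_i^*)$. Otherwise $u(C_i,p_i)\le M_i(p_i)\le M_i(p_i^*)=u(T_i,p_i^*)$. \qed

\section{Missing Proofs from Section~\ref{sec:participation}}\label{app:participation}

Let $(\bm C,\bm p)$ and $(\bm C',\bm p')$ be outcomes, arising from distributions $\sigma$ and $\sigma'$. In the first outcome a contestant weakly prefers $\sigma$ to $\sigma'$, and in the second she weakly prefers $\sigma'$ to $\sigma$. When we add these two inequalities the costs cancel, and we obtain
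\begin{equation}\label{eq:VI}
\sum_i z_i\ge0,\qquad\text{where } z_i=\big[\beta(C_i',p_i')-\beta(C_i,p_i)\big](p_i'-p_i).
\end{equation}

\subsection{Proof of Theorem~\ref{thm:participation}, part 1}

Each $g_i$ is strictly decreasing. Indeed, if $p<p'$ and $T$ is a monotone contest that is optimal at $p$, then $g_i(p')\le\beta(T,p')<\beta(T,p)=g_i(p)$.

For existence, maximize $\sum_i\int_0^{p_i}g_i-\mathbb E_\sigma[\kappa(A)]$ over all distributions $\sigma$ on $\cA$. By the first-order conditions, a maximizer is supported on sets that maximize $\sum_{i\in A}g_i(p_i)-\kappa(A)$. Choose a monotone contest that is optimal at $p_i$ for each $i$.

For two monopoly-optimal outcomes, $z_i=[g_i(p_i')-g_i(p_i)](p_i'-p_i)$ is negative unless $p_i'=p_i$. By \eqref{eq:VI} the turnouts agree, and hence so do the utilities $M_i(p_i)$.

Now let $(\bm C,\bm p)$ be monopoly-optimal with monotone contests. Let $(\bm C',\bm p')$ be any outcome in which only the members of a coalition $D$ have changed their contests, and in which no member loses. We claim that $z_i<0$ whenever $p_i'\ne p_i$.
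\begin{itemize}
\item If $p_i'<p_i$, then $\beta(C_i',p_i')\ge g_i(p_i')>g_i(p_i)=\beta(C_i,p_i)$.
\item If $p_i'>p_i$ and $i\notin D$, then $\beta(C_i',p_i')<\beta(C_i,p_i)$, because $C_i'=C_i$ is monotone.
\item If $p_i'>p_i$ and $i\in D$, the same inequality follows from Lemma~\ref{lem:compare}, because $i$ does not lose.
\end{itemize}
Thus \eqref{eq:VI} forces $\bm p'=\bm p$, and no member gains because $C_i$ is optimal at $p_i$. The case $D=\emptyset$ shows that every selection assigns $\bm p$ to $\bm C$. \qed

\subsection{Proof of Theorem~\ref{thm:participation}, part 2}

Monopoly-optimal outcomes are equilibria by part 1. Conversely, let $(\bm C,\bm p)$ be an outcome in which $C_i$ is not optimal at $p_i$. Let designer $i$ switch to a contest $C_i'$ that is optimal at $p_i$, and let $\bm p'$ be any resulting participation equilibrium. The rivals' contests are monotone and unchanged, so $z_j\le0$ for $j\ne i$. Therefore $z_i\ge0$.

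If $p_i'>p_i$, then $\beta(C_i',p_i')<\beta(C_i',p_i)<\beta(C_i,p_i)$, which contradicts $z_i\ge0$. If $p_i'=p_i$, the switch is profitable by the choice of $C_i'$. If $p_i'<p_i$, then $z_i\ge0$ gives $\beta(C_i,p_i)\ge\beta(C_i',p_i')$, and Lemma~\ref{lem:compare} gives $u(C_i,p_i)<u(C_i',p_i')$. So $(\bm C,\bm p)$ is not an equilibrium. \qed

\section{Missing Proofs from Section~\ref{sec:risk}}\label{app:risk}

By \eqref{eq:derivative}, $\beta_a(C,\cdot)$ is strictly decreasing for every MDU contest $C$. A profile of MDU contests therefore has a unique participation equilibrium. Indeed, if two equilibria had $p_i>p_i'$ and $p_j<p_j'$, then
\[
\beta_a(C_i,p_i)\ge\beta_a(C_j,p_j)>\beta_a(C_j,p_j')\ge\beta_a(C_i,p_i')>\beta_a(C_i,p_i).
\]
Below we identify a Tullock contest with its exponent.

\subsection{Counterexamples: proof of Theorem~\ref{thm:risk}, parts 1 and 2}

Consider the symmetric Tullock game with cap $\bar\tau\in(1,2]$. If everybody chooses $\bar\tau$, the turnouts are $p=1/m$. Write $\gamma=\gamma_{\bar\tau}$, $b_k=b_k(1/m)$ and $\beta=\beta(\bar\tau,1/m)$. Let $j\ge2$ be the largest $k\le n$ with $\bar\tau\le k/(k-1)$. Define
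\[
A_a=\sum_{k=2}^{j}b_k\frac{k-1}{k^2}\,a'(\gamma(k)),\qquad
B_a=\sum_{k=2}^n(k-1)b_k\big[a(\gamma(k-1))-a(\gamma(k))\big],
\]
and let $A$ and $B$ be the same sums for $a(x)=x$. Note that $A>0$ and $B_a>0$.

Let one designer deviate to $\bar\tau-\varepsilon$, with $\varepsilon>0$ small. This raises $\gamma(k)$ by $\varepsilon R(k-1)/k^2$ for $k\le j$, and leaves $\gamma(k)=0$ for $k>j$. By uniqueness, her new turnout $p(\varepsilon)$ is the solution near $1/m$ of
\[
\beta_a\big(\bar\tau-\varepsilon,\,p(\varepsilon)\big)=\beta_a\Big(\bar\tau,\,\frac{1-p(\varepsilon)}{m-1}\Big).
\]
By \eqref{eq:derivative} and the implicit function theorem, its right derivative at $0$ is
\[
p'(0)=\frac{m-1}{m}\cdot\frac{pRA_a}{B_a}.
\]
By \eqref{eq:utilities} and \eqref{eq:derivative}, her utility has partial derivatives $\partial_\varepsilon u=-npRA$ and $\partial_pu=n(Rb_1-\beta+B)$. Its total right derivative at $\varepsilon=0$ is thus $npRA(\rho-1)$, where
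\begin{equation}\label{eq:rho}
\rho=\frac{m-1}{m}\cdot\frac{A_a}{A}\cdot\frac{B-\beta+Rb_1}{B_a}.
\end{equation}
So the symmetric profile is not an equilibrium if $\rho>1$.

\emph{Part 1.} For large $n$, the index $j$ does not depend on $n$ and satisfies $\frac{j+1}{j}<\bar\tau<\frac{j}{j-1}$. Hence $c=\gamma(j)>0$ and $\gamma(j+1)=0$. Fix $m$ and let $n\to\infty$. For each fixed $k$ we have $b_{k+1}/b_k=\frac{n-k}{k(m-1)}\to\infty$, so the top terms dominate the sums:
\[
\frac{A_a}{A}\to a'(c),\qquad \frac{B}{jb_{j+1}}\to c,\qquad \frac{B_a}{jb_{j+1}}\to a(c),\qquad\frac{\beta-Rb_1}{b_{j+1}}\to0 .
\]
Therefore
\begin{equation}\label{eq:limit}
\rho\to\frac{m-1}{m}\cdot\frac{c\,a'(c)}{a(c)}.
\end{equation}
Strict convexity and $a(0)=0$ give $ca'(c)>a(c)$, so the limit exceeds $1$ for all large $m$.

For $\bar\tau=8/5$ and $R=1$ we have $j=2$ and $c=1/10$. With $m=2$ we have $2b_3=(n-2)b_2$, and \eqref{eq:rho} becomes
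\[
\rho=\frac{a'(c)}{2}\cdot\frac{1-2c+(n-2)c}{a(1)-a(c)+(n-2)a(c)}.
\]
For $a(x)=x^3$ and $n=2000$ this equals $6.018/5.994>1$, which verifies the example in Section~\ref{sec:risk}.

\emph{Part 2.} The derivation of \eqref{eq:limit} did not use convexity. If $ca'(c)>a(c)$ for some $c>0$, apply it with $R=10c$ and $\bar\tau=8/5$. Otherwise $a(x)/x$ is non-increasing on $(0,\infty)$. It is not constant, so $a'(0)>a(R)/R$ for some $R$. Take this $R$, with $n=2$ and $\bar\tau=2$. Then \eqref{eq:rho} equals $\frac{m-1}{m}\cdot Ra'(0)/a(R)$, which exceeds $1$ for large $m$. \qed

\subsection{Positive cases: proof of Theorem~\ref{thm:risk}, part 3}

In both cases $T$ is MRD and MDU. Fix MDU rival contests. Let $\bm p$ be the participation equilibrium when designer $i$ uses $T$, and let $\bm p'$ be one when she uses $C\in\cS_i$.

If $p_i'<p_i$, then some rival $l$ has $p_l'>p_l$, and we get the contradiction
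\[
\beta_a(T,p_i)\ge\beta_a(C_l,p_l)>\beta_a(C_l,p_l')\ge\beta_a(C,p_i')\ge\beta_a(T,p_i')>\beta_a(T,p_i).
\]
If $p_i'=p_i$, then $C$ is no better than $T$, because $T$ is MRD. So assume $p_i'>p_i$. Then some rival $l$ has $p_l'<p_l$, and
\begin{equation}\label{eq:riskgain}
\beta_a(C,p_i')\ge\beta_a(C_l,p_l')>\beta_a(C_l,p_l)\ge\beta_a(T,p_i).
\end{equation}
From now on we drop the index $i$. We must show that $u(C,p')\le u(T,p)$.

\emph{Case (a).} By convexity, $a(x)\le x\,a(R)/R$ on $[0,R]$. Hence
\[
\beta(C,p')\ge\frac{R}{a(R)}\beta_a(C,p')>\frac{R}{a(R)}\beta_a(T,p)=R(1-p)^{n-1}=\beta(T,p),
\]
and Lemma~\ref{lem:compare} applies.

\emph{Case (b).} Let $C$ have exponent $\tau$. For exponents $t\le n/(n-1)$, Lemma~\ref{lem:tullock} gives
\[
\gamma_t(k)=R\Big(\frac{1-t}{k}+\frac{t}{k^2}\Big),\qquad u(t,s)=R\,t\,h(s),\qquad h(s)=\sum_{k=2}^n\binom nk s^k(1-s)^{n-k}\frac{k-1}{k}.
\]
The function $h$ is increasing, and it is positive on $(0,1]$. We have $p>0$, since otherwise \eqref{eq:riskgain} would give $\beta_a(C,p')>a(R)$.

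Suppose that $u(\tau,p')>u(\bar\tau,p)$. Along the curve $t(s)=\bar\tau h(p)/h(s)$, $s\in[p,p']$, the designer's utility is constant. Moreover $t(p')<\tau$, so \eqref{eq:riskgain} gives
\[
\beta_a(t(p'),p')\ge\beta_a(\tau,p')>\beta_a(t(p),p).
\]
We obtain a contradiction by showing that $\beta_a(t(s),s)$ is non-increasing in $s$.

Fix $s\in(p,p')$. Write $t=t(s)$, $\gamma=\gamma_t$, $b_k=b_k(s)$ and $\lambda=-Rs\,t'(s)$. For $2\le k\le n$, put
\[
w_k=\frac{(k-1)b_k}{k^2},\qquad
d_k=k^2\big[\gamma(k-1)-\gamma(k)\big]-\lambda=R\Big(1-t+\frac{1+t}{k-1}+\frac{t}{(k-1)^2}\Big)-\lambda .
\]
By \eqref{eq:derivative}, and then by convexity of $a$,
\begin{align}
-s\frac{d}{ds}\beta_a(t(s),s)
&=\sum_{k=2}^n w_k\Big(k^2\big[a(\gamma(k-1))-a(\gamma(k))\big]-\lambda\,a'(\gamma(k))\Big)\notag\\
&\ge\sum_{k=2}^n w_k\,a'(\gamma(k))\,d_k. \label{eq:cheb}
\end{align}
For $a(x)=x$ the same computation gives $-s\frac{d}{ds}\beta(t(s),s)=\sum_kw_kd_k$. Differentiating \eqref{eq:utilities} along the curve, on which $u$ is constant, we get
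\[
\sum_{k=2}^n w_kd_k=\beta(t,s)-R(1-s)^{n-1}\ge0 .
\]
The sequences $d_k$ and $a'(\gamma(k))\ge0$ are both non-increasing in $k$. By Chebyshev's sum inequality, the right side of \eqref{eq:cheb} is at least
\[
\frac{\big(\sum_kw_k\,a'(\gamma(k))\big)\big(\sum_kw_kd_k\big)}{\sum_kw_k}\ge0 .
\]
This is the required contradiction. \qed

\section{An Additional Example}

\begin{example}[No pure equilibrium]\label{ex:none}
Consider the basic risk-neutral model with $m=2$ and $R_1=R_2=7$. Define four functions on $[0,1]$ by linear interpolation from the following table.
\[
\begin{array}{c|cccccc}
x&0&0.1&0.5&0.6&0.7&1\\\hline
\phi_0&6&5&5&0&0&0\\
\phi_1&6&6&7&2&3&0\\
\psi_0&4&4&5&1&3&4\\
\psi_1&4&5&6&2&4&4
\end{array}
\]
Designer 1 has two contests, indexed by $\phi\in\{\phi_0,\phi_1\}$, with $\gamma(k)=\frac1n\phi\big(\frac{k-1}{n-1}\big)$ for $2\le k\le n$. Designer 2 has two contests, indexed by $\psi\in\{\psi_0,\psi_1\}$, with $\gamma(k)=\frac1n\psi\big(\frac{n-k}{n-1}\big)$ for $2\le k\le n$. All four have $\gamma(1)=7$ and satisfy \eqref{eq:gamma}. Since $\phi_0\le\phi_1$ and $\psi_0\le\psi_1$, each designer has an MRD contest. For all large $n$, this game has no pure equilibrium under any selection.
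\end{example}

\begin{proof}
Write $x=p_1$. By the uniform convergence of Bernstein polynomials,
\begin{align*}
n\beta(\phi,x)&=\phi(x)+(7n-6)(1-x)^{n-1}+o(1),\\
n\beta(\psi,1-x)&=\psi(x)+(7n-4)x^{n-1}+o(1),
\end{align*}
uniformly on $[0,1]$. For each of the four pairs, $\phi-\psi$ has a single zero $x_0\in(0,1)$, is positive to its left, and is negative to its right. Fix a small $\delta>0$. For large $n$, contest 1 is strictly more attractive on $[0,x_0-\delta]$ and strictly less attractive on $[x_0+\delta,1]$. So all participation equilibria converge to $x_0$. By \eqref{eq:utilities}, the designers' utilities converge to $7-x_0v$ and $7-(1-x_0)v$, where $v=\phi(x_0)$.
\begin{center}
\begin{tabular}{ccccc}
\toprule
profile&$x_0$&$v$&designer 1&designer 2\\
\midrule
$(\phi_0,\psi_0)$&0.5&5&4.5&4.5\\
$(\phi_1,\psi_0)$&0.7&3&4.9&6.1\\
$(\phi_1,\psi_1)$&0.6&2&5.8&6.2\\
$(\phi_0,\psi_1)$&0.1&5&6.5&2.5\\
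\bottomrule
\end{tabular}
\end{center}
Moving from each row to the next, and from the last row to the first, is a strictly profitable unilateral deviation in the limit. It is therefore strictly profitable for all large $n$.
\end{proof}

\end{document}
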